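\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HQ}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Finite quotients of unit groups of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chagas, del R\'{\i}o and Zalesskii asked whether the group of units $\Z G^*$ of the integral group ring of a finite group $G$ is determined, among such unit groups, by its finite quotients. We show that it is not: for every $n$ there are $n$ finite solvable groups for which these unit groups are pairwise non-isomorphic and have the same finite quotients. We also prove that every finite $p$-group $G$ is determined, among all finite groups, by the finite quotients of $\Z G^*$.
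\end{abstract}

\maketitle

A finitely generated residually finite group $\Gamma$ is called profinitely rigid within a class of such groups if every member of the class with the same finite quotients as $\Gamma$ is isomorphic to $\Gamma$. Two finitely generated groups have the same finite quotients precisely when their profinite completions are isomorphic, so the issue is whether $\Gamma$ can be recovered from its completion $\widehat{\Gamma}$. For arithmetic groups this is closely tied to the congruence subgroup property. Aka \cite{Aka} used that property to construct non-isomorphic arithmetic groups with the same completion, and Weiss Behar \cite{WB} obtained further examples by applying an automorphism at one prime and the identity at the others.

Let $G$ be a finite group. The arithmetic group $\Z G^*$ of units of the integral group ring carries the same information as the ring: if $H$ is another finite group then $\Z G^*\cong \Z H^*$ if and only if $\Z G\cong \Z H$ \cite[Proposition~2.2]{Jes}. The ring in turn determines $G$ when $G$ is nilpotent, by the work of Roggenkamp and Scott \cite{RS} (see also \cite{Weiss}), though Hertweck \cite{Her} showed that it does not in general. Chagas, del R\'{\i}o and Zalesskii \cite[Question~1]{CRZ} asked whether anything is lost in passing to finite quotients:
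\begin{quote}
Does $\widehat{\Z G^*}\cong \widehat{\Z H^*}$ imply $\Z G^*\cong \Z H^*$?
\end{quote}
They proved that it does, and that even $G\cong H$, if every non-commutative simple component of $\Q G$ is a totally definite quaternion algebra or one of the exceptional algebras $M_2(D)$ recalled below \cite[Theorem~1.6]{CRZ}. To our knowledge no other case has been settled. These groups are very special: their character degrees are at most $4$, and they are metabelian (see \cite{CJT}).

Here we show that the answer to the question is negative. In fact arbitrarily many non-isomorphic unit groups $\Z G^*$, with $G$ solvable of derived length $3$, can have the same completion (Theorem~\ref{Negative}). We then show that the answer is positive whenever $G$ is a $p$-group, with no assumption on $H$ (Theorem~\ref{Positive}). Both proofs go through the Wedderburn decomposition of $\Q G$ and separate the components having the congruence subgroup property from the rest. For the first we construct two isomorphisms of group rings, one over $\Z[1/2]$ and one over $\Z[1/3]$, and use them at different primes, in the spirit of \cite{WB}. Playing two primes against each other is a classical device for group rings, going back to Dade \cite{Dade}. The additional difficulty here is that the two isomorphisms have to agree on the components of small degree and on the reduced norms of units. For the second we combine a theorem of Weiss \cite{Weiss} on $p$-adic torsion units with Lov\'{a}sz's method of counting homomorphisms \cite{Lov}.

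\bigskip

Let us fix the notation.

We write $\Z_p$ for the ring of $p$-adic integers, $\zeta_n$ for a complex root of unity of order $n$, and $\HQ(K)$ for the Hamiltonian quaternion algebra over a field $K$. If $K$ is a number field and $v$ is a finite place of $K$, then $\OO_K$ and $\OO_v$ are the rings of integers of $K$ and of its completion at $v$. The reduced norm $\nr$ of a semisimple algebra is taken componentwise, with values in the center. It commutes with isomorphisms of algebras. A finite group $G$ is called \emph{split} if $\Q G$ is a product of matrix algebras over $\Q$, that is, if all its complex representations can be realized over $\Q$.

Let $Q$ be a finite group and $M$ a finite $Q$-module. The module of characters $\Hom(M,\C^*)$ is denoted $M^\vee$, and $C_M(X)$ is the set of points of $M$ fixed by $X\subseteq Q$. If $\alpha$ is an automorphism of $Q$, then $M^\alpha$ is the abelian group $M$ on which $q$ acts as $\alpha(q)$ did. We shall use Burnside's criterion: two finite $Q$-sets are isomorphic if every subgroup of $Q$ has the same number of fixed points on both.

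Wall proved that the torsion subgroup of $K_1(\Z G)$ is $\{\pm1\}\times G/G'\times SK_1(\Z G)$, where $SK_1(\Z G)$ is the kernel of the reduced norm and is finite (see \cite{Wall} or \cite[Theorem~7.4]{Oliver}). If $G$ is split then the reduced norm of a unit of $\Z G$ has all its coordinates equal to $\pm1$. Hence
\begin{equation}\label{Norms}
\nr(\Z G^*)=\nr(\pm G)\qquad\text{if $G$ is split.}
\end{equation}

\bigskip

Our first step is a description of the completion for split groups. For a finite group $G_0$ and $x\in\widehat{\Z G_0^*}$, let $x_p$ denote the image of $x$ in $(\Z_pG_0)^*$.

\begin{proposition}\label{Completion}
Let $G$ be a split group and let $\pi:G\to G_0$ be an epimorphism through which all the irreducible representations of $G$ of degree at most $2$ factor. Then $\widehat{\Z G^*}$ is isomorphic to the group of those
$$(x,(u_p)_p)\in \widehat{\Z G_0^*}\times\prod_p(\Z_pG)^*$$
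which satisfy the following conditions:
\begin{enumerate}
\item $\pi(u_p)=x_p$ for every prime $p$.
\item There is $g\in\pm G$ such that $\nr(u_p)=\nr(g)$ for every prime $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Q G=\Q G_0\times\prod_iM_{n_i}(\Q)$ with every $n_i\ge3$. Choosing invariant lattices, we may assume that $\Z G\subseteq\Z G_0\times\MM$, where $\MM=\prod_iM_{n_i}(\Z)$. Fix $m\ge3$ with $m(\Z G_0\times\MM)\subseteq\Z G$. Let $\Gamma_0$ and $\Gamma_1$ be the groups of units congruent to $1$ modulo $m$ in $\Z G_0$ and in $\MM$, respectively. Then $\Gamma_0\times\Gamma_1\subseteq\Z G^*$ and $\Gamma_1\subseteq\prod_i\SL_{n_i}(\Z)$.

Let $N$ be a subgroup of finite index of $\Z G^*$. It contains $(N\cap\Gamma_0)\times(N\cap\Gamma_1)$. The first factor has finite index in $\Z G_0^*$. The second contains all the units of $\MM$ congruent to $1$ modulo some integer, because for $n\ge3$ every subgroup of finite index of $\SL_n(\Z)$ is a congruence subgroup \cite{BMS}. Therefore $\widehat{\Z G_0^*}\times\prod_p(\Z_pG)^*$ induces the full profinite topology on $\Z G^*$, and $\widehat{\Z G^*}$ is the closure of $\Z G^*$ in this product.

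Conditions 1 and 2 define a closed subgroup, which contains $\Z G^*$ by (\ref{Norms}). Conversely, let $(x,(u_p))$ satisfy them. To approximate it by elements of $\Z G^*$ we may multiply by $g\inv$ and assume that every $u_p$ has reduced norm $1$. Then $u_p=(x_p,a_p)$ with $a_p\in\prod_i\SL_{n_i}(\Z_p)$. There are $y\in\Z G_0^*$ arbitrarily close to $x$ and $b\in\prod_i\SL_{n_i}(\Z)$ arbitrarily close to $(a_p)_p$. Once $(y,b)\equiv u_p$ modulo $m(\Z_pG_0\times\Z_p\MM)$ for all $p$, the element $(y,b)$ belongs to every $\Z_pG$ and hence to $\Z G$. Being a unit of the larger order $\Z G_0\times\MM$, it is a unit of $\Z G$.
\end{proof}

This description allows us to use different ring isomorphisms at different primes.

\begin{proposition}\label{Twist}
Let $Q$ be a finite group, $z\in Q'$ a central involution of $Q$, and $\alpha$ an automorphism of $Q$ with $\alpha^2=1$ and $\alpha(q)\in q\GEN{z}$ for all $q\in Q$. For $p=2,3$ let $M_p$ be a finite $\F_pQ$-module, and put
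$$G=(M_2\times M_3)\rtimes Q,\qquad H=(M_2^\alpha\times M_3)\rtimes Q.$$
Assume the following:
\begin{enumerate}
\item $M_p^\vee$ and $(M_p^\alpha)^\vee$ are isomorphic as $Q$-sets, for $p=2,3$.
\item $[M_2,Q]=M_2$, and some $\varepsilon\in Q$ fixed by $\alpha$ acts as $-1$ on $M_3$.
\item $G$ is split and $z$ lies in the kernel of every representation of $G$ of degree at most $2$.
\end{enumerate}
Then $\widehat{\Z G^*}\cong\widehat{\Z H^*}$.
\end{proposition}

\begin{proof}
The quotients of $G$ and $H$ by the normal closure of $z$ are the same group
$$G_0=(M_2/[M_2,z]\times M_3/[M_3,z])\rtimes Q/\GEN{z}.$$

Let $p\in\{2,3\}$. By condition 1 there is a permutation $F$ of $M_p^\vee$ with $F(q\xi)=\alpha(q)F(\xi)$ for all $q$ and $\xi$. The characters fixed by $z$ form a set which is invariant under $Q$ and under $F$, and $q$ and $\alpha(q)$ act on it in the same way. So we may redefine $F$ to be the identity on this set. Moreover $F$ commutes with complex conjugation, since this is trivial for $p=2$ and is the action of $\varepsilon$ for $p=3$.

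The ring $\Z[1/p]M_p$ is the maximal $\Z[1/p]$-order of $\Q M_p$. Evaluation of characters identifies it with the ring of functions $f:M_p^\vee\to\Z[1/p,\zeta_p]$ such that $f(\overline{\xi})=\overline{f(\xi)}$. Hence $f\mapsto f\circ F\inv$ is an automorphism $\sigma_p$ of $\Z[1/p]M_p$. It satisfies $\sigma_p(q\cdot f)=\alpha(q)\cdot\sigma_p(f)$ and induces the identity on the group ring of $M_p/[M_p,z]$. Consequently we have ring isomorphisms
\begin{align*}
\theta&:\Z[1/2]G\to\Z[1/2]H,&\theta(vwq)&=\sigma_2(v)\,w\,q,\\
\theta'&:\Z[1/3]G\to\Z[1/3]H,&\theta'(vwq)&=v\,\sigma_3(w)\,\alpha(q),
\end{align*}
where $v\in M_2$, $w\in M_3$ and $q\in Q$. (For $\theta'$, note that in $H$ conjugation by $\alpha(q)$ maps $v$ to $\alpha^2(q)\cdot v=q\cdot v$.) Both commute with the projections onto the group ring of $G_0$. In particular $\Q G\cong\Q H$ over $\Q G_0$, so by condition 3 Proposition~\ref{Completion} applies to $G\to G_0$ and to $H\to G_0$.

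Let $\theta_p:\Z_pG\to\Z_pH$ be induced by $\theta$ if $p$ is odd and by $\theta'$ if $p=2$. We claim that
$$(x,(u_p)_p)\longmapsto(x,(\theta_p(u_p))_p)$$
is an isomorphism between the two groups described in Proposition~\ref{Completion}. This map and its inverse preserve the first condition of that proposition. As to the second, $M_2\times M_3$ lies in the commutator subgroup of both $G$ and $H$, by condition 2. So on either side the element $g$ may be taken in $\pm Q$. For $q\in Q$ we have $\theta_p(q)\in q\GEN{z}$, and $\nr(z)=1$ because $z\in Q'$. Thus $\nr(u_p)=\nr(\pm q)$ holds in $\Q_pG$ if and only if $\nr(\theta_p(u_p))=\nr(\pm q)$ holds in $\Q_pH$, with the same sign. This proves the claim.
\end{proof}

Next we construct modules satisfying these hypotheses. Put $k_2=\F_4$ and $k_3=\F_3$, and let $p\in\{2,3\}$. Denote by $P_j$ the space of polynomials of degree at most $j$ in $k_p[t]$, and by $B_p$ the additive group of polynomials of degree at most $1$ in $\F_p[t]$. Fix an irreducible quadratic polynomial $f\in\F_p[t]$. For $b\in B_p$ and $x\in P_1$ let $b*_0x=bx$, and let $b*_1x$ be the remainder of $bx$ modulo $f$. A non-zero $b$ is invertible modulo $f$, so both products are non-zero when $b$ and $x$ are. For $i=0,1$ let $X_{p,i}$ be the group $P_1\oplus P_2$ with the action
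$$b\cdot(x,y)=(x,\;y+b*_ix)\qquad(b\in B_p).$$
Then
\begin{equation}\label{Fixed}
C_{X_{p,i}}(b)=0\oplus P_2\qquad\text{for every non-zero }b\in B_p.
\end{equation}
We extend these actions to larger groups. The group $S_3=\F_4^*\rtimes{\rm Gal}(\F_4/\F_2)$ acts on the coefficients of polynomials, and this makes $X_{2,i}$ a module for $T_2=B_2\times S_3$. Let $T_3=B_3\rtimes\GEN{\delta}$, where $\delta$ is an involution inverting $B_3$, and let $\GEN{\varepsilon}$ be a group of order $2$. Then $T_3\times\GEN{\varepsilon}$ acts on $X_{3,i}$ by $\delta(x,y)=(-x,y)$ and $\varepsilon(x,y)=(-x,-y)$. All these actions are faithful. Put $Y_{p,i}=X_{p,i}^\vee$. As $[X_{p,i},B_p]=0\oplus P_{2-i}$, we have
\begin{equation}\label{Dimensions}
\dim_{\F_2}C_{Y_{2,i}}(B_2)=4+2i,\qquad\dim_{\F_3}C_{Y_{3,i}}(B_3)=2+i.
\end{equation}

\begin{lemma}\label{Sets}
$X_{2,0}$ and $X_{2,1}$ are isomorphic $T_2$-sets, and $X_{3,0}$ and $X_{3,1}$ are isomorphic $(T_3\times\GEN{\varepsilon})$-sets.
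\end{lemma}

\begin{proof}
We count the fixed points of a subgroup $U$. If $U$ meets $B_p$ non-trivially then by (\ref{Fixed}) they lie in $0\oplus P_2$, where the two actions coincide. Suppose that $U$ meets $B_p$ trivially. If $p=3$ then $U$ is conjugate to a subgroup of $\GEN{\delta,\varepsilon}$, whose two actions coincide. If $p=2$ and $U\ne1$ then either $U$ contains $\F_4^*$ and fixes only $0$, or $U$ is generated by a Frobenius-semilinear involution of $\F_4^5$ and fixes $2^5$ points.
\end{proof}

Let $\Omega=\F_2^2\times\F_2$ and let $E$ be the group of the permutations
$$(u,s)\mapsto(u+a,\;s+h(u))$$
of $\Omega$, with $a\in\F_2^2$ and $h:\F_2^2\to\F_2$ an affine function. This is an extraspecial group of order $32$, whose center is generated by $z:(u,s)\mapsto(u,s+1)$. Its only irreducible representation which is non-trivial on $z$ has degree $4$. We have $E=E_0\rtimes E_1$, where the elementary abelian groups $E_0$ and $E_1$ are defined by $a=0$ and by $h=0$, respectively. Note that $E_0$ and $\GEN{z}$ have the same orbits on $\Omega$.

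Let $C$ be an elementary abelian $2$-group of order $n\ge2$, and put
$$Q=T_2\times T_3\times\GEN{\varepsilon}\times E\times C,\qquad\Lambda=\Hom(C,\GEN{z}).$$
For $\lambda\in\Lambda$ let $\Omega_\lambda$ be the $E$-set $\Omega$, with $c\in C$ acting as $\lambda(c)$. We let $Q$ act on $\Omega_\lambda$, $X_{p,i}$ and $Y_{p,i}$, the direct factors not mentioned so far acting trivially. Choose a bijection $j:\Lambda\to\{1,\dots,n\}$. Put $i(\lambda)=1$ if $\lambda$ is trivial and $i(\lambda)=0$ otherwise. Define
\begin{align*}
M_2&=\bigoplus_{\lambda\in\Lambda}\Map\bigl(\Omega_\lambda,\;Y_{2,1}^{\,j(\lambda)}\oplus Y_{2,0}^{\,n-j(\lambda)}\bigr),\\
M_3&=\bigoplus_{\lambda\in\Lambda}\Map\bigl(\Omega_\lambda,\;Y_{3,i(\lambda)}\bigr),
\end{align*}
where $Q$ acts on maps by $(q\phi)(\omega)=q\,\phi(q\inv\omega)$. The dual modules are given by the same formulas with $X$ in place of $Y$.

For $\mu\in\Lambda$ let $\alpha_\mu$ be the automorphism of $Q$ which maps $c\in C$ to $c\mu(c)$ and is the identity on the other four factors. Twisting by $\alpha_\mu$ replaces $\Omega_\lambda$ by $\Omega_{\lambda\mu}$ and does not change the $Y_{p,i}$. Our groups are
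$$G_\mu=(M_2^{\alpha_\mu}\times M_3)\rtimes Q\qquad(\mu\in\Lambda).$$

\begin{lemma}\label{Split}
The group $G_1=(M_2\times M_3)\rtimes Q$ is split.
\end{lemma}

\begin{proof}
Put $M=M_2\times M_3$. Let $\xi=(\xi_2,\xi_3)\in M^\vee$, let $Q_\xi$ be its stabilizer in $Q$, and extend $\xi$ to $MQ_\xi$ by making it trivial on $Q_\xi$. Every irreducible representation of $G_1$ is induced from a representation $\xi\otimes\psi$ of $MQ_\xi$, for some $\xi$ and some irreducible representation $\psi$ of $Q_\xi$.

We first show that $Q_\xi$ is split. The unique Sylow $3$-subgroup of $Q$ is $\F_4^*\times B_3$, and its element $(s,b)$ fixes $\xi$ if and only if $s$ fixes $\xi_2$ and $b$ fixes $\xi_3$. If a non-trivial $s$ fixes $\xi_2$ then $\xi_2$ is trivial and $T_2\subseteq Q_\xi$. If a non-trivial $b$ fixes $\xi_3$ then, by (\ref{Fixed}), the maps making up $\xi_3$ take their values in $0\oplus P_2$, and so $T_3\subseteq Q_\xi$. Therefore $Q_\xi$ is the direct product of some of the groups $T_2$, $T_3$ and a $2$-group $R$. The groups $T_2$ and $T_3$ are split, as their irreducible representations factor through $C_2\times S_3$ or $S_3$. The square of any $2$-element of $Q$ lies in $\GEN{z}$, so $R$ is elementary abelian if $z\notin R$. If $z\in R$ then the maps making up $\xi$ are constant on the orbits of $z$, and hence $E_0\subseteq R$. In this case
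$$R=E_0\rtimes\bigl(R\cap(T_2\times T_3\times\GEN{\varepsilon}\times E_1\times C)\bigr)$$
is a semidirect product of two elementary abelian $2$-groups, so its irreducible representations are induced from linear characters with values $\pm1$. In both cases $R$ is split, and hence so is $Q_\xi$.

If $\xi_3$ is trivial, it follows that $\xi\otimes\psi$ can be realized over $\Q$. Otherwise $\varepsilon\xi=\overline{\xi}\ne\xi$. Then the representation of $M(Q_\xi\times\GEN{\varepsilon})$ induced from $\xi\otimes\psi$ is the tensor product of the inflation of $\psi$ and the representation induced from $\xi$. The latter has degree $2$ and its image is dihedral of order $6$ or $12$, so both factors can be realized over $\Q$. Inducing up to $G_1$ finishes the proof.
\end{proof}

To tell the rings $\Z G_\mu$ apart we use some classical facts, for which we refer to \cite{PS}. If $N$ is normal in $G$, let $\Delta(G,N)$ be the kernel of $\Z G\to\Z(G/N)$, and let $\Delta(G)=\Delta(G,G)$. The map $g\mapsto g-1$ induces an isomorphism of left $\Z G$-modules
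\begin{equation}\label{Whitcomb}
N/N'\cong\Delta(G,N)/\Delta(G,N)\Delta(G),
\end{equation}
where $G$ acts on $N/N'$ by conjugation. If $\Z G\cong\Z H$ then there is an isomorphism $\varphi$ preserving the augmentation. It gives a bijection $N\mapsto N^\varphi$ between the normal subgroups of $G$ and those of $H$, preserving inclusions and orders, such that $\varphi(\Delta(G,N))=\Delta(H,N^\varphi)$. By (\ref{Whitcomb}), $N^\varphi$ is abelian if $N$ is. Finally, by the theorem of Berman and Higman, the central torsion units of augmentation $1$ in $\Z G$ are the elements of the center $Z(G)$.

\begin{lemma}\label{Distinct}
If $\Z G_\mu\cong\Z G_\nu$ then $\mu=\nu$.
\end{lemma}

\begin{proof}
The kernel of the action of $Q$ on $M_3$ is $T_2$, and that of its action on $M_2^{\alpha_\mu}$ is $T_3\times\GEN{\varepsilon}$. Normal subgroups of coprime orders commute, so the largest normal $p$-subgroup of $G_\mu$ is $M_pB_p$, for $p=2,3$. By (\ref{Fixed}), the centralizer in $M_p$ of a non-trivial element of $B_p$ has index at least $p^{16}>|B_p|$. Hence an abelian subgroup of $M_pB_p$ not contained in $M_p$ is smaller than $M_p$. This shows that $M_2\times M_3$ is the only abelian normal subgroup of $G_\mu$ of its order.

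Thus an augmentation preserving isomorphism $\Z G_\mu\to\Z G_\nu$ induces an augmentation preserving automorphism $\beta$ of $\Z Q$. It preserves the ideals $\Delta(Q,B_p)$ and permutes $Z(Q)$. By (\ref{Whitcomb}) we also get $\beta$-semilinear isomorphisms $M_2^{\alpha_\mu}\to M_2^{\alpha_\nu}$ and $M_3\to M_3$. They restrict to isomorphisms $V_\mu\to V_\nu$ and $W\to W$, where
$$V_\mu=C_{M_2^{\alpha_\mu}}(B_2),\qquad W=C_{M_3}(B_3)$$
are the submodules annihilated by $\Delta(Q,B_2)$ and $\Delta(Q,B_3)$. Therefore $I(\mu)=I(\nu)$, where
$$I(\mu)=\sum_{c\in Z(Q)}\dim C_{V_\mu}(c)\cdot\bigl|2\dim C_W(c)-\dim W\bigr|.$$

We compute this number. We have $Z(Q)=B_2\times\GEN{\varepsilon}\times D$ with $D=\GEN{z}\times C$, and the term of $c$ is unchanged if $c$ is multiplied by an element of $B_2\times\GEN{\varepsilon}$. For $c\in D$ put $s_\lambda(c)=1$ if $c$ acts trivially on $\Omega_\lambda$ and $s_\lambda(c)=-1$ if it acts as $z$. The $s_\lambda$ are distinct non-trivial characters of $D$, and $c$ has $6+2s_\lambda(c)$ orbits on $\Omega_\lambda$. Writing $d_\lambda=4n+2j(\lambda)$, we get from (\ref{Dimensions})
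\begin{align*}
\dim C_{V_\mu}(c)&=\sum_\lambda d_{\lambda\mu}\,(6+2s_\lambda(c)),\\
2\dim C_W(c)-\dim W&=\sum_\lambda(2+i(\lambda))\,(4+4s_\lambda(c))\ge0.
\end{align*}
With $d=\sum_\lambda d_\lambda$, the orthogonality relations give
$$I(\mu)=8|D|\,\bigl(24(2n+1)d+8(2d+d_\mu)\bigr).$$
Hence $d_\mu=d_\nu$, and so $\mu=\nu$.
\end{proof}

\begin{theorem}\label{Negative}
For every positive integer $n$ there are $n$ finite solvable groups $G$ of derived length $3$ whose unit groups $\Z G^*$ are pairwise non-isomorphic and have isomorphic profinite completions.
\end{theorem}

\begin{proof}
We may assume that $n\ge 2$ is a power of $2$, and we take the groups $G_\mu$. They have derived length $3$, because $Q$ is metabelian and $G_\mu'$ contains $M_3$ and $z$, which do not commute. By Lemma~\ref{Distinct} their integral group rings are pairwise non-isomorphic, and hence so are the unit groups \cite[Proposition~2.2]{Jes}.

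It remains to check the conditions of Proposition~\ref{Twist} for $\alpha=\alpha_\mu$. Condition 1 follows by applying Lemma~\ref{Sets} to the values of the maps defined on each $\Omega_\lambda$. Condition 2 holds because $\F_4^*$ has no non-zero fixed point on $M_2$ and $\varepsilon$ acts as $-1$ on $M_3$. Condition 3 follows from Lemma~\ref{Split}, since a representation of $E$ of degree less than $4$ is trivial on $z$. Thus $\widehat{\Z G_\mu^*}\cong\widehat{\Z G_1^*}$ for every $\mu$.
\end{proof}

\bigskip

We turn to $p$-groups. Let $U_G$ be the group of units of augmentation $1$ of $\Z G$, so that $\Z G^*=\{\pm1\}\times U_G$. The sign can be cancelled:
\begin{equation}\label{Sign}
\widehat{\Z G^*}\cong\widehat{\Z H^*}\quad\text{implies}\quad\widehat{U_G}\cong\widehat{U_H}.
\end{equation}
Indeed, if a profinite group equals both $\GEN{s}\times X$ and $\GEN{t}\times Y$, with $s$ and $t$ of order $2$, then one of $s$, $t$, $st$ lies outside $X\cup Y$. The quotient by this central involution is isomorphic to $X$ and to $Y$.

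Let $G$ be a $p$-group and let $A$ be a simple component of $\Q G$, with center $K$ and degree $d_A=\sqrt{\dim_KA}$. Then $K\subseteq\Q(\zeta_{|G|})$ and $d_A$ is a power of $p$. By a theorem of Roquette \cite{Roq}, either $A\cong M_n(K)$, or $p=2$, $K$ is totally real and $A\cong M_n(\HQ(K))$. In particular $A$ splits at every finite place not dividing $p$. If $p$ is odd, the corresponding representation is induced from a linear character with values in $K$ (see also \cite{Ford}), so we may assume that $G$ projects into $M_n(\OO_K)$.

We call $A$ \emph{exceptional} if $A\cong M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$. We say that $A$ has \emph{higher rank} if it is not a field, not a totally definite quaternion algebra and not exceptional. Let $\Gamma$ be a torsion-free congruence subgroup of the group of units of reduced norm $1$ of an order in $A$. If $A$ is a field or a totally definite quaternion algebra then $\Gamma$ is finite, hence trivial. In the other cases we use the following results.
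\begin{enumerate}
\item[(a)] If $A$ is exceptional then $\widehat{\Gamma}$ is torsion-free. This is because $\Gamma$ has finite cohomological dimension and is good in the sense of Serre; see \cite{GJZ} and the proof of \cite[Theorem~1.5(i)]{CRZ}.
\item[(b)] If $A$ has higher rank then the congruence kernel
$$C(A)=\ker\Bigl(\widehat{\Gamma}\to\prod_q(\Q_q\otimes A)^*\Bigr),$$
which depends only on $A$, is finite and is centralized by the elements of $A$ of reduced norm $1$. For $A=M_n(K)$ it is isomorphic to the group of roots of unity of $K$ if $K$ is totally imaginary, and is trivial otherwise; moreover $\SL_n\subset\SL_{n+1}$ induces an isomorphism of congruence kernels \cite{BMS,Serre}. For $A=M_n(\HQ(K))$ it has order at most $2$ \cite{BR}.
\end{enumerate}
It follows that the whole group $A^*$ acts trivially on $C(A)$. This is clear if $|C(A)|\le2$, and for $A=M_n(K)$ conjugation by an element of $\GL_n(K)$ is the restriction of an inner automorphism of $\SL_{n+1}(K)$.

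Below, a profinite group is called perfect if it has no non-trivial continuous abelian quotient.

\begin{lemma}\label{Local}
Let $\KK=\prod_i\SL_{d_i}(\OO_i)$, where each $\OO_i$ is the ring of integers of a non-archimedean local field with residue field $\kappa_i$, and either $d_i\ge3$, or $d_i=2$ and $|\kappa_i|\ge4$.
\begin{enumerate}
\item $\KK$ is perfect, and its maximal open normal subgroups are the kernels of the maps $\KK\to\PSL_{d_i}(\kappa_i)$.
\item Let $\ell$ be a prime different from the characteristic of every $\kappa_i$. Then every profinite central extension of $\KK$ whose kernel is a finite $\ell$-group splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor is generated by elementary matrices, and these are commutators. (For $d_i=2$ use a unit $u$ such that $u^2-1$ is a unit.) So a finite simple quotient of $\KK$ is non-abelian and factors through $\prod_i\SL_{d_i}(\kappa_i)$, the kernel of reduction being pronilpotent. The groups $\SL_{d_i}(\kappa_i)$ are quasisimple, and the first statement follows.

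The kernel of reduction has order prime to $\ell$, so it suffices to prove the second statement for $\prod_i\SL_{d_i}(\kappa_i)$. There it holds because the factors are perfect and the order of the Schur multiplier of $\SL_{d_i}(\kappa_i)$ is a power of the characteristic of $\kappa_i$ \cite{Ste}.
\end{proof}

The ring $\Z_pG$ is local, so its units of augmentation $1$ form a pro-$p$ group. Let $\rho$ be the natural homomorphism from $\widehat{U_G}$ to this group. We do not know that an isomorphism of completions respects the kernel of $\rho$, but the next result controls the torsion of this kernel in terms of a subgroup which is respected.

\begin{proposition}\label{Structure}
Let $G$ be a $p$-group, $\Pi=\widehat{U_G}$, and let $S$ be the closed subgroup of $\Pi$ generated by the elements of finite order prime to $p$. Let $A$ run through the components of higher rank of $\Q G$.
\begin{enumerate}
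\item $S$ is perfect and there is an exact sequence
$$1\longrightarrow Z\longrightarrow S\longrightarrow\KK=\prod_A\prod_{v\nmid p}\SL_{d_A}(\OO_v)\longrightarrow1,$$
where $v$ runs through the finite places of the center of $A$ not dividing $p$. The group $Z$ is finite, of order prime to $p$ and central in $\Pi$. The group $\KK$ satisfies the hypothesis of Lemma~\ref{Local}, and $\Pi$ acts on each of its factors through conjugation by elements of $\GL_{d_A}(\OO_v)$.
\item $S\subseteq\ker\rho$, and the elements of finite order of $\ker\rho/S$ form a central subgroup $C_G$ of $\Pi/S$, isomorphic to the Sylow $p$-subgroup of $\prod_AC(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the moment let $A$ be any simple component. Choose a maximal order $\MM_A$ of $A$ containing the projection of $G$, equal to $M_n(\OO_K)$ if $p$ is odd. Let $\Gamma_A$ be the group of units of $\MM_A$ congruent to $1$ modulo $p^2|G|$, and $\Gamma_A^1$ its subgroup of elements of reduced norm $1$. Both $\Gamma_A$ and $\nr(\Gamma_A)$ are torsion-free. Since $|G|\prod_A\MM_A\subseteq\Z G$, the product $\prod_A\Gamma_A$ is a normal subgroup of finite index of $U_G$. It is defined by a congruence modulo a power of $p$, so its closure $\prod_A\widehat{\Gamma_A}$ contains $\ker\rho$. Hence
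$$\ker\rho=\prod_AN_A,\qquad\text{where }N_A=\ker\bigl(\widehat{\Gamma_A}\to(\Q_p\otimes A)^*\bigr).$$
The direct product of $\Gamma_A^1$ and $\Gamma_A\cap K$ has finite index in $\Gamma_A$. Therefore $\widehat{\Gamma_A^1}$ embeds in $\widehat{\Gamma_A}$, and the quotient is the completion of the free abelian group $\nr(\Gamma_A)$, which is torsion-free. If $A$ does not have higher rank then $\widehat{\Gamma_A^1}$ is trivial or, by (a), torsion-free, and so $N_A$ is torsion-free.

From now on $A$ has higher rank. Put $L_A=N_A\cap\widehat{\Gamma_A^1}$ and $L=\prod_AL_A$. These are closed normal subgroups of $\Pi$, and we have shown that
\begin{equation}\label{TorsionFree}
\ker\rho/L\ \text{ is torsion-free.}
\end{equation}
By the strong approximation theorem \cite[Theorem~7.12]{PlR},
$$L_A/C(A)\cong\KK_A=\prod_{v\nmid p}\SL_{d_A}(\OO_v),$$
and $\Pi$ acts on this group as stated. By (b) and the remark following it, $C(A)$ is central in $\Pi$. Lemma~\ref{Local} applies to $\KK_A$. Indeed, if $d_A=2$ then $p=2$, $A=M_2(K)$ and the residue fields have odd order. If one of them were $\F_3$, then $K$ would be fixed by $\zeta_{|G|}\mapsto\zeta_{|G|}^3$, so $K\subseteq\Q(\sqrt{-2})$ and $A$ would be exceptional.

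Write $C(A)=C_A\times Z_A$, where $C_A$ is the Sylow $p$-subgroup. Applying Lemma~\ref{Local} with $\ell=p$ to $L_A/Z_A$, we get $L_A=S_A\times C_A$ for a closed subgroup $S_A\supseteq Z_A$ with $S_A/Z_A\cong\KK_A$.

We claim that $S=\prod_AS_A$. An element of finite order prime to $p$ lies in $\ker\rho$, hence in $L$ by (\ref{TorsionFree}), and hence in $\prod_AS_A$. Conversely, each factor of $\KK_A$ contains an element of finite order prime to $p$ which is not scalar modulo $v$. For $p=2$ take the block $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$, and for odd $p$ the blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $(-1)$, completed in both cases by an identity matrix. By Lemma~\ref{Local} the conjugates of these elements generate $\KK_A$ topologically. Their preimages in $S_A$ have finite order prime to $p$, as do the elements of $Z_A$. This proves the claim. The second statement now follows from (\ref{TorsionFree}), with $C_G=L/S$.

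It remains to prove that $S_A$ is perfect. If $p=2$ then $Z_A=1$ by (b), and $S_A\cong\KK_A$. Let $p$ be odd, so that $|Z_A|\le2$ and $\MM_A=M_n(\OO_K)$ with $n\ge3$. Let $w$ be the unique place of $K$ dividing $p$. Then $L_A$ is the kernel of the epimorphism $\widehat{\SL_n(\OO_K)}\to\SL_n(\OO_w)$. If $S_A$ is not perfect, the closed subgroup $N$ generated by $L_A'$ and $C_A$ has index $2$ in $L_A$. So $\widehat{\SL_n(\OO_K)}/N$ is a central extension of $\SL_n(\OO_w)$ with kernel of order $2$. It splits by Lemma~\ref{Local}, and thus $\SL_n(\OO_K)$ has a subgroup of index $2$. This is impossible, because $\SL_n(\OO_K)$ is generated by elementary matrices \cite{BMS} and is therefore perfect.
\end{proof}

\begin{lemma}\label{pGroup}
If $G$ is a $p$-group and $H$ is a finite group with $\widehat{U_G}\cong\widehat{U_H}$, then $H$ is a $p$-group.
\end{lemma}

\begin{proof}
Keep the notation of Proposition~\ref{Structure} and identify $\widehat{U_H}$ with $\Pi$. The natural map $\tau:\Pi\to(\Z_pH)^*$ is injective on $U_H$, and its target has an open pro-$p$ subgroup. So $S$ has an open normal subgroup $S_0$ with $\tau(S_0)$ pro-$p$. The image of $S_0$ in $\KK$ contains an open subgroup obtained by replacing finitely many factors with principal congruence subgroups. Let $S_1\subseteq S_0Z$ be the preimage of this subgroup in $S$. Then $S_1$ has no non-trivial pro-$p$ quotient, while $\tau(S_1)/\tau(Z)$ is pro-$p$. Hence $\tau(S_1)=\tau(Z)$ and $\tau(S)$ is finite.

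It follows that $F=S\cap U_H$ is finite. It is normal in the dense subgroup $U_H$, and so in $\Pi$. Its image in a factor $\SL_{d_A}(\OO_v)$ is then centralized by an open subgroup of that factor, and consists of scalar matrices. Therefore $[F,\Pi]\subseteq Z$, and $F$ lies in the second center of $\Pi$. As $F$ contains all the elements of $H$ of order prime to $p$, the quotient of $H$ by its second center is a $p$-group. Thus $H$ is nilpotent.

If $H$ is not a $p$-group, it has an element $h\notin H'$ of order prime to $p$. By (\ref{Whitcomb}), the map $u\mapsto u-1$ gives a homomorphism $U_H\to\Delta(H)/\Delta(H)^2\cong H/H'$ which is non-trivial on $h$. It extends continuously to $\Pi$. But $h\in S$ and $S$ is perfect, a contradiction.
\end{proof}

Two more results are needed. Weiss \cite{Weiss} proved that, for a finite $p$-group $G$, every finite group of units of augmentation $1$ of $\Z_pG$ is conjugate to a subgroup of $G$. Lov\'{a}sz \cite{Lov} proved that finite groups $X$ and $Y$ are isomorphic if $|\Hom(F,X)|=|\Hom(F,Y)|$ for every finite group $F$.

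\begin{theorem}\label{Positive}
Let $G$ be a finite $p$-group and $H$ a finite group. If $\Z G^*$ and $\Z H^*$ have isomorphic profinite completions then $G\cong H$.
\end{theorem}

\begin{proof}
By (\ref{Sign}) we may identify $\widehat{U_G}$ and $\widehat{U_H}$ with one group $\Pi$, and by Lemma~\ref{pGroup} $H$ is a $p$-group. So Proposition~\ref{Structure} applies to both $G$ and $H$, with the same subgroup $S$. We shall prove that $G\times C_G\cong H\times C_H$ and that $C_G\cong C_H$. The Krull--Schmidt theorem then gives $G\cong H$.

\emph{Proof that $G\times C_G\cong H\times C_H$}. The map $\rho$ factors through $\Pi/S$, is injective on $G$ and is trivial on the central subgroup $C_G$. Thus $\Pi/S$ contains $G\times C_G$, and likewise it contains $H\times C_H$. Let $X$ be a finite subgroup of $\Pi/S$. By the theorem of Weiss $\rho(X)$ embeds in $G$, and the kernel of $\rho$ on $X$ lies in $C_G$. So two homomorphisms from a finite group $F$ to $X$ with the same composite with $\rho$ differ by a homomorphism $F\to C_G$. Hence
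$$|\Hom(F,X)|\le|\Hom(F,G)|\,|\Hom(F,C_G)|=|\Hom(F,G\times C_G)|.$$
Apply this to $X=H\times C_H$. The opposite inequality holds by symmetry, and the theorem of Lov\'{a}sz gives the isomorphism.

\emph{Proof that $C_G\cong C_H$}. It is enough to show that $\Q G$ and $\Q H$ have the same components of higher rank, counted with multiplicity. Let $m\ge3$ be a power of $p$ divisible by $|G|$ and $|H|$, and let $\mathcal{G}={\rm Gal}(\Q(\zeta_m)/\Q)$. Let $\mathcal{X}_d(G)$ be the $\mathcal{G}$-set of the irreducible complex characters of $G$ of degree $d$ whose component has higher rank. Its orbits correspond to the components of higher rank and degree $d$, the center of a component being the fixed field of the stabilizer.

Let $q\ge11$ be a prime different from $p$, and let $\gamma_q\in\mathcal{G}$ map $\zeta_m$ to $\zeta_m^q$. A subfield $K$ of $\Q(\zeta_m)$ has $[K:\Q]$ places with residue field $\F_q$ if it is fixed pointwise by $\gamma_q$, and has none otherwise. Moreover $\PSL_d(\F_q)$ is isomorphic to no other group $\PSL_{d'}(\kappa)$. By Proposition~\ref{Structure} and Lemma~\ref{Local}, the number of fixed points of $\gamma_q$ on $\mathcal{X}_d(G)$ is therefore the number of open normal subgroups of $S$ with quotient $\PSL_d(\F_q)$. By Dirichlet's theorem every element of $\mathcal{G}$ is such a $\gamma_q$. So each element of $\mathcal{G}$ has as many fixed points on $\mathcal{X}_d(G)$ as on $\mathcal{X}_d(H)$.

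By the first part of the proof and the Krull--Schmidt theorem, $G\cong P\times D_1$ and $H\cong P\times D_2$ with $D_1$ and $D_2$ abelian. The real irreducible characters of $P\times D_i$ are the products $\chi\lambda$, with $\chi$ a real irreducible character of $P$ and $\lambda:D_i\to\{\pm1\}$ a homomorphism. The component of $\chi\lambda$ is isomorphic to that of $\chi$. Counting the fixed points of complex conjugation, we see that either $\Q P$ has no component of higher rank with real center, or $|D_1/D_1^2|=|D_2/D_2^2|$. In both cases $\Q G$ and $\Q H$ have the same components of higher rank with real center, with the same multiplicities.

Now remove the real characters from $\mathcal{X}_d(G)$ and $\mathcal{X}_d(H)$. Every cyclic subgroup of $\mathcal{G}$ has the same number of fixed points on the two remaining sets. A non-cyclic subgroup of $\mathcal{G}\cong(\Z/m\Z)^*$ contains complex conjugation, and so has no fixed points on either. By Burnside's criterion the two $\mathcal{G}$-sets are isomorphic. A component of degree $d$ with non-real center $K$ is $M_d(K)$, so these components agree as well.
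\end{proof}

Two natural classes of groups lie between Theorems~\ref{Negative} and \ref{Positive}. The first is that of nilpotent groups. If $G$ is nilpotent but not of prime power order, then $\Z_pG$ has several blocks, its finite groups of normalized units need not embed in $G$, and the counting argument above no longer applies. The second is that of metabelian groups. Proposition~\ref{Twist} gives nothing there: its hypotheses place $M_2$ and $z$ in $G'$, so for metabelian $G$ the element $z$ acts trivially on $M_2$ and $H=G$. For both classes $\Z G$ determines $G$ (see \cite{RS} and \cite{PS}), and we do not know whether the finite quotients of $\Z G^*$ suffice.

\end{document}
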